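\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\uniirr}{uni.irr}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lm}{lm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Sharp irrationality bounds for smooth hypersurfaces]{Lines of high contact and sharp irrationality bounds for smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
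Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d\geqslant 2n+2$, and let $u$ be the largest dimension of a subvariety of small covering gonality in $X$. We prove that the $k$--irrationality degrees of $X$ satisfy $\irr_k(X)\geqslant d-1-\max\{n-k,u\}$. For $d\geqslant 3n+2$ and each $u$, we construct hypersurfaces on which equality holds for all $k<n$ at once, and whose degree of irrationality is $d-1$. We also exhibit, in every degree $d\geqslant n+2$, a smooth hypersurface over $\QQ$ which is dominated by a cover of $\PP^n$ of degree $d-n$. Hence the known lower bound $d-n$ for the covering gonality is optimal for the connecting gonality, the unirational degree of irrationality and $\irr_1,\dots,\irr_{n-1}$ as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of dimension $n\geqslant 2$ and degree $d\geqslant n+2$. Its distance from rationality can be measured by the following birational invariants (cf.\ \cite{BDELU,BCFS1,BCFS2,CLM}).
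\begin{itemize}
\item The \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant map $X\dashrightarrow\PP^n$.
\item The \emph{unirational degree of irrationality} $\uniirr(X)$ is the least value of $\irr(Y)$ among $n$--dimensional varieties $Y$ dominating $X$.
\item For $1\leqslant k\leqslant n$, the \emph{$k$--irrationality degree} $\irr_k(X)$ is the least $c$ such that a general point of $X$ lies on a $k$--dimensional subvariety $Z$ with $\irr(Z)\leqslant c$. The \emph{covering gonality} is $\covgon(X):=\irr_1(X)$.
\item For $s\geqslant 2$, the \emph{$s$--connecting gonality} $\conngon_s(X)$ is the least $c$ such that $s$ general points of $X$ lie on an irreducible curve of gonality at most $c$. The \emph{connecting gonality} is $\conngon_2(X)$.
\end{itemize}
Bastianelli, De Poi, Ein, Lazarsfeld and Ullery proved in \cite[Theorem A]{BDELU} that
\begin{equation}\label{eq:BDELU}
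\covgon(X)\geqslant d-n,
\end{equation}
so that all these numbers lie between $d-n$ and $d-1$.

Beyond surfaces and threefolds (see \cite{B,BCD}), the finer results concern a very general $X$ of degree $d\geqslant 2n+2$. In that case $\irr(X)=\uniirr(X)=d-1$ by \cite{BDELU,Y}, and $\covgon(X)$ is about $d-2\sqrt n$ by \cite{BCFS1}. Bastianelli, Ciliberto, Flamini and Supino showed in \cite{BCFS2} that $d-\conngon_2(X)$ has order $\sqrt n$, and that
\begin{equation}\label{eq:BCFS}
\irr_k(X)\geqslant d-1-n+k,
\end{equation}
with equality for $k\geqslant n-2$.

\smallskip
This paper deals with arbitrary smooth hypersurfaces. It turns out that a single integer controls the possible failure of \eqref{eq:BCFS}. We say that a subvariety $Z\subset X$ with $0<\dim Z<n$ has \emph{small gonality} if
$$\covgon(Z)\cdot\codim_X Z\leqslant n.$$
For instance, uniruled subvarieties have small gonality. We denote by $u(X)$ the largest dimension of such a subvariety, and we set $u(X)=0$ if there is none.

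\begin{theorem}\label{theorem:bound}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geqslant 2n+2$, and let $u=u(X)$. Then, for $1\leqslant k\leqslant n$ and $s\geqslant 2$,
\begin{align*}
\irr_k(X)&\geqslant d-1-\max\{n-k,\,u\},\\
\conngon_s(X)&\geqslant d-1-\max\{\lfloor n/s\rfloor,\,u\},\\
\uniirr(X)&\geqslant d-1-u.
\end{align*}
\end{theorem}

A very general $X$ has $u(X)=0$ (Remark \ref{remark:verygeneral}), so the theorem contains \eqref{eq:BCFS}. Our main result is that the first and third bounds are optimal for all values of $n$, $k$ and $u$.

\begin{theorem}\label{theorem:sharp}
Let $0\leqslant u\leqslant n-1$ and $d\geqslant 3n+2$. There is a smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$ with $u(X)=u$ such that
$$\irr_k(X)=d-1-\max\{n-k,\,u\}\quad\text{for all }1\leqslant k\leqslant n-1,$$
$$\uniirr(X)=d-1-u\qquad\text{and}\qquad\irr(X)=d-1.$$
Moreover, $\conngon_s(X)=d-1-u$ whenever $\lfloor n/s\rfloor\leqslant u$.
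\end{theorem}

So the whole sequence $\irr_1(X),\dots,\irr_n(X)$ is known for these hypersurfaces. For $u=0$ it is strictly increasing, and it takes every value from $d-n$ to $d-1$. For $u=n-1$ it stays equal to $d-n$ until the last step, where it jumps to $d-1$. In the latter case $\irr(X)-\uniirr(X)=n-1$, the largest gap allowed by \eqref{eq:BDELU}. For surfaces in $\PP^3$, these two invariants were compared by Bastianelli in \cite{B}.

The extreme value $d-n$ is attained by an explicit equation, in the full range of \eqref{eq:BDELU}.

\begin{theorem}\label{theorem:chain}
For $d\geqslant n+2$, the hypersurface
$$X=V\left(x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_n^{d-1}x_{n+1}+x_{n+1}^d\right)\subset\PP^{n+1}$$
is smooth, and for every $s\geqslant 2$ it satisfies
$$\irr_1(X)=\dots=\irr_{n-1}(X)=\conngon_s(X)=\uniirr(X)=d-n.$$
\end{theorem}

Finally, the second bound of Theorem \ref{theorem:bound} computes the $s$--connecting gonality of very general hypersurfaces as soon as $s$ is about $\sqrt{n/2}$ or larger.

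\begin{theorem}\label{theorem:conngon}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geqslant 2n+2$, and let $s\geqslant 2$ satisfy $2s^2-s\geqslant n$. Then
$$\conngon_s(X)=d-1-\lfloor n/s\rfloor.$$
\end{theorem}

We stress that two problems of \cite{BCFS2} on very general hypersurfaces are not solved here. We do not compute $\irr_k(X)$ for $2\leqslant k\leqslant n-3$, nor $\conngon_2(X)$ for large $n$.

\smallskip
The lower bounds start from the Cayley--Bacharach method of \cite{BCD,BDELU}, which attaches a family of lines to a map of low degree. We then count the foci of this family. The resulting inequality refines the one used in \cite[Section 3]{BDELU} for congruences of order one, as it applies to any order and takes contact multiplicities into account. For the examples, we use equations on which the conditions of contact become linear after a monomial substitution. Such substitutions are familiar from Shioda's work on Delsarte surfaces \cite{S}.

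Section \ref{section:foci} contains the count of foci, and Section \ref{section:bounds} derives Theorem \ref{theorem:bound} from it. In Section \ref{section:lines} we construct rational families of lines of high contact and prove Theorem \ref{theorem:chain}. Theorems \ref{theorem:sharp} and \ref{theorem:conngon} are proved in Section \ref{section:sharp}.

\subsection*{Notation}
The ground field is $\CC$, varieties are irreducible, and $n\geqslant 2$. Subvarieties and rational maps come in countably many families. So one may read ``very general'' for ``general'' in the definitions above, and each invariant is computed by a single family. In particular, \eqref{eq:BDELU} says that every irreducible curve through a very general point of $X$ has gonality at least $d-n$. A family of lines \emph{fills} $\PP^{n+1}$ if the map from its total space to $\PP^{n+1}$ has rank $n+1$ at some point.

\section{Foci of families of lines having high contact}\label{section:foci}

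A general line in an $n$--dimensional family filling $\PP^{n+1}$ carries $n$ foci, counted with multiplicity. The next lemma estimates how many of them are absorbed by a point of contact with a smooth hypersurface.

\begin{lemma}\label{lemma:foci}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface and let $U\subset\CC^n$ be a ball. Let $\{\ell_b\}_{b\in U}$ be a holomorphic family of lines, not contained in $X$, which fills $\PP^{n+1}$. Let $p_1,\dots,p_r\colon U\to X$ be holomorphic maps with pairwise distinct values, such that
$$\ell_b\cdot X\geqslant h_1p_1(b)+\dots+h_rp_r(b)\quad\text{for all }b\in U,$$
where $h_i\geqslant 1$. If $dp_i$ has everywhere rank at most $a_i$, then
\begin{equation}\label{eq:foci}
\sum_{i=1}^r\,(h_i-1+n-a_i)\leqslant n.
\end{equation}
\end{lemma}

\begin{proof}
We work near a general point of $U$. Choose affine coordinates $(t,w)\in\CC\times\CC^n$ in which $\ell_b$ is the graph $w=\alpha(b)+t\beta(b)$ and no $p_i(b)$ lies at infinity. At our point, consider the $n\times n$ matrix
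$$\Phi(t):=d\alpha+t\,d\beta.$$
Its determinant has degree at most $n$ in $t$, and it is non--zero because the family fills $\PP^{n+1}$.

Fix one of the points and drop the index $i$. Let $\tau(b)$ be the $t$--coordinate of $p(b)$. It suffices to show that $\det\Phi(t)$ vanishes at $t=\tau$ to order at least $h-1+n-a$. Since $dp=(d\tau,\ \Phi(\tau)+\beta\,d\tau)$, the space
$$K:=\ker dp=\ker d\tau\cap\ker\Phi(\tau)$$
has dimension at least $n-a$. For $v\in K$, the vector $\Phi(t)v$ is divisible by $t-\tau$. This settles the case $h=1$.

Assume $h\geqslant 2$. Let $f$ be an affine equation of $X$, and let $g(t)$ be the row vector $\partial f/\partial w$ evaluated along the line. We have $g(\tau)\neq 0$, since the line is tangent to $X$ at the smooth point $p$. Write $f(t,\alpha+t\beta)=(t-\tau)^h\mu(t,b)$, with $\mu$ holomorphic. Differentiation with respect to $b$ gives
$$g(t)\Phi(t)=-h(t-\tau)^{h-1}\mu\,d\tau+(t-\tau)^h\,d\mu.$$
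Complete $g(t)$ by constant rows to a square matrix $G(t)$ invertible at $t=\tau$, and write $G(t)\Phi(t)$ in a basis of the source extending a basis of $K$. The first row is divisible by $(t-\tau)^{h-1}$. The columns coming from $K$ are divisible by $t-\tau$, and their first entries are divisible by $(t-\tau)^h$. Hence the determinant is divisible by $(t-\tau)^{h-1+\dim K}$.
\end{proof}

As a consequence, cones of lines of contact $h$ have codimension at least $h-1$ whenever they fill the space. For very general hypersurfaces, compare \cite[Theorem 1.1]{BCFS2}.

\begin{lemma}\label{lemma:cones}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface. Let $B$ be a variety parameterizing pairs $(p(b),\ell_b)$ with $\ell_b\cdot X\geqslant hp(b)$, and assume that the lines fill $\PP^{n+1}$. Let $P$ be the closure of $p(B)$, and let $\Sigma\subset P\times\PP^{n+1}$ be the closure of $\{(p(b),q)\mid q\in\ell_b\}$. Then the general fiber $\Sigma_p$ of $\Sigma\to P$ has dimension at most $n+2-h$.
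\end{lemma}

\begin{proof}
Let $\gamma$ be the codimension of $\Sigma_p$ in $\PP^{n+1}$, and view $p$ and $q$ as maps on the total space of the family. At a general point, $dq$ is surjective, $dp$ maps onto the tangent space of $P$, and $dq(\ker dp)$ has codimension $\gamma$. So there is a smooth germ $P'\subset P$ of dimension $\gamma$ such that the lines with $p(b)\in P'$ still fill $\PP^{n+1}$. Take an $n$--dimensional subfamily of these which fills $\PP^{n+1}$. Then \eqref{eq:foci} gives $h-1+n-\gamma\leqslant n$.
\end{proof}

\section{Lower bounds for smooth hypersurfaces}\label{section:bounds}

Throughout this section, $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d\geqslant 2n+2$.

Let $1\leqslant k\leqslant n$, let $T$ be a smooth projective variety, and set $B:=T\times\PP^k$. Consider a subvariety $W\subset B\times X$ which is generically finite of degree $c$ over $B$. Near a general point of $B$, it is the union of the graphs of $c$ holomorphic maps $q_1,\dots,q_c$ with distinct values in $X$. We call $W$ a \emph{$k$--fibered correspondence of degree $c$} if, at a general point, each $dq_j$ is surjective and is injective on the tangent space of $\PP^k$.

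A family of subvarieties computing $\irr_k(X)$, with their maps to $\PP^k$, gives such a correspondence of degree $\irr_k(X)$. The same holds for $\conngon_s(X)$, with $k=1$. If $Y$ computes $\uniirr(X)$, then the image of $Y$ in $\PP^n\times X$ is an $n$--fibered correspondence of degree at most $\uniirr(X)$, with $T$ a point.

\begin{proposition}\label{proposition:residual}
Let $W$ be a $k$--fibered correspondence of degree $c=d-h$, with $h\geqslant 2$. For general $b\in B$, the points $q_j(b)$ lie on a line $\ell_b\not\subset X$, and these lines fill $\PP^{n+1}$. Write locally
$$\ell_b\cdot X=q_1(b)+\dots+q_c(b)+\sum_i h_ip_i(b),\qquad\sum_i h_i=h,$$
with the $p_i(b)$ distinct. Then no $p_i$ coincides with a $q_j$, and for each $i$ one of the following holds:
\begin{itemize}
\item[(i)] $p_i$ is constant along $\PP^k$, and $h\leqslant n+1-k$;
\item[(ii)] the Zariski closure $Z_i$ of the image of $p_i$ has small gonality, and $h\leqslant\dim Z_i+1$.
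\end{itemize}
\end{proposition}

\begin{proof}
For $\omega\in H^0(X,K_X)$, the trace $\sum_jq_j^*\omega$ extends to a holomorphic $n$--form on $B$ (see \cite{M}), which must be a pull--back from $T$. Through a general $b$, choose an $n$--dimensional germ $U\subset B$ which is the product of a germ in $T$ and an open set of $\PP^k$, and on which all the $q_j$ are local isomorphisms. The trace vanishes on $U$. Hence a section of $K_X=\OO_X(d-n-2)$ vanishing at all but one of the points $q_j(b)$ vanishes at all of them.

By \cite[Lemma 2.4]{BCD}, a set of $c$ distinct points with this property for forms of degree $m\geqslant 1$ satisfies $c\geqslant m+2$, and it lies on a line if $c\leqslant 2m+1$. As $c\leqslant d-2\leqslant 2(d-n-2)+1$, we get $h\leqslant n$ and the line $\ell_b$. This line is not contained in $X$, since $X$ is not uniruled.

The lines parameterized by $U$ already fill $\PP^{n+1}$. Otherwise the map from their total space would have constant rank $n$ near $(b,q_1(b))$. Its local image would then be a germ of $X$, forcing $\ell_b\subset X$.

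Now we bound the rank of $dp_i$ on $U$. If $p_i$ is constant along $\PP^k$, the rank is at most $a_i:=n-k$. Otherwise we set $a_i:=\dim Z_i>0$. In this case, let $R\subset B\times X$ be the Zariski closure of the graph of $p_i$, and let $r$ be its degree over $B$. The branches of $R$ are among the residual points, so $r\leqslant h\leqslant n$. The preimages in $R$ of general lines in the spaces $\{t\}\times\PP^k$ give curves of gonality at most $r$ whose images cover $Z_i$. Gonality does not increase under finite maps of curves, so
$$\covgon(Z_i)\leqslant r\leqslant n<d-n.$$
By \eqref{eq:BDELU} we have $Z_i\neq X$. In both cases $a_i\leqslant n-1$, and in particular $p_i$ is none of the $q_j$.

Inequality \eqref{eq:foci} reads
$$h+\sum_i(n-1-a_i)\leqslant n.$$
All the terms are non--negative, so $h\leqslant a_i+1$ for every $i$. In the second case, each of the $r$ branches of $R$ contributes at least $n-\dim Z_i$ to \eqref{eq:foci}. Thus $r\cdot\codim_XZ_i\leqslant n$, and $Z_i$ has small gonality.
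\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bound}]
Take a fibered correspondence attached to the invariant under consideration, and let $d-h$ be its degree. There is nothing to prove if $h\leqslant 1$. For $h\geqslant 2$, Proposition \ref{proposition:residual} gives $h\leqslant 1+\max\{n-k,u\}$. This proves the bounds on $\irr_k(X)$ and on $\uniirr(X)$.

Next, let $\{C_t\}_{t\in T}$ be a family of curves of gonality $d-h=\conngon_s(X)$ such that the union of the products $C_t^s$ is dense in $X^s$. If some residual point is of type (ii), then $h\leqslant u+1$. Otherwise all residual points are constant along $\PP^1$. The line $\ell_b$ is not constant along $\PP^1$, because it meets $X$ in a finite set containing the moving point $q_1(b)$. So there is only one residual point $p(t)$, and its multiplicity is $h$.

Define $P$ and $\Sigma$ as in Lemma \ref{lemma:cones}. The closure $\Sigma'$ of $\{(p(t),x)\mid x\in C_t\}$ is a subvariety of $\Sigma$ dominating $P$. It is a proper subvariety, since it lies in $P\times X$. Hence its general fiber over $P$ has dimension at most $n+1-h$. As $C_t\subset\Sigma'_{p(t)}$, we obtain
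$$ns\leqslant\dim P+s(n+1-h)\leqslant n+s(n+1-h).$$
Therefore $h\leqslant\lfloor n/s\rfloor+1$.
\end{proof}

\begin{remark}\label{remark:verygeneral}
For $1\leqslant a\leqslant n-1$ we have $(a+2)(n-a)>n$. So a subvariety $Z$ with $\covgon(Z)\geqslant\dim Z+2$ does not have small gonality. On a very general $X$, every subvariety of positive dimension satisfies $\covgon(Z)\geqslant d-2n+\dim Z$ by \cite[Proposition 3.8]{BDELU}. Hence $u(X)=0$, and in particular $X$ contains no lines.
\end{remark}

\section{Rational families of lines having high contact}\label{section:lines}

In this section we only assume $d\geqslant n+2$. For $1\leqslant e\leqslant n$, we set
$$H_e:=x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_e^{d-1}x_{e+1}\quad\text{and}\quad\Pi_e:=V(x_{e+1},\dots,x_{n+1})\cong\PP^e.$$
At a fixed point, contact of order $e$ is expressed by equations of degrees $1,\dots,e-1$ in the direction of the line. The idea of the next proof is to fix the logarithmic derivatives of the coordinates along the line, and to solve for the point instead. For $H_e$ this is a linear problem.

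\begin{proposition}\label{proposition:lines}
Let $2\leqslant e\leqslant n$, and let $X=V(F)\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$ with
$$F\equiv H_e\pmod{(x_{e+1},\dots,x_{n+1})^e}.$$
Then there is an $n$--dimensional subvariety $W\subset\PP^n\times X$ which dominates both factors and has degree at most $d-e$ over $\PP^n$.
\end{proposition}

\begin{proof}
Let $y_0,\dots,y_{e-1}$ be variables and put $y_e:=0$. We consider lines of the form
\begin{equation}\label{eq:line}
x_i=c_i(1+y_it)\quad(0\leqslant i\leqslant e),\qquad x_j=c_jt\quad(e+1\leqslant j\leqslant n+1).
\end{equation}
On such a line, $F-H_e$ is divisible by $t^e$, and $H_e=\sum_{i=0}^eC_i\,m_i(t)$, where
$$C_i:=c_i^{d-1}c_{i+1},\qquad m_i(t):=(1+y_it)^{d-1}(1+y_{i+1}t)\quad(i<e),\qquad m_e(t):=t.$$
Let $M$ be the matrix with rows $0,\dots,e-1$ and columns $0,\dots,e$, whose $(j,i)$ entry is the coefficient of $t^j$ in $m_i$. Let $\Delta_i$ be the minor obtained by deleting column $i$. By Cramer's rule, $F$ is divisible by $t^e$ on the line if
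\begin{equation}\label{eq:C}
C_i=(-1)^i\lambda\Delta_i\qquad(0\leqslant i\leqslant e)
\end{equation}
for some $\lambda$.

\smallskip
\emph{Step 1: the minors.}
We order monomials lexicographically, with $y_0>\dots>y_{e-1}$. We write $\lm$ for the leading monomial, extended multiplicatively to rational functions. For $i<e$, the $(j,i)$ entry of $M$ is
$$\binom{d-1}{j}y_i^j+\binom{d-1}{j-1}y_i^{j-1}y_{i+1},$$
with leading monomial $y_i^j$. In a minor formed from these columns, the terms of the Leibniz expansion thus have distinct leading monomials. So the minor is non--zero, and its leading monomial is found by matching the rows in decreasing order with the columns in increasing order.

The last column of $M$ has entry $1$ in row $1$ and vanishes elsewhere. Hence, for $i<e$, the polynomial $\Delta_i$ is up to sign a minor of the above kind, with rows $e-1,\dots,2,0$. We conclude that all the $\Delta_i$ are non--zero, that $\lm(\Delta_e)=\prod_{l<e}y_l^{e-1-l}$, and that
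\begin{equation}\label{eq:lm}
\lm\left(\frac{\Delta_i}{\Delta_e}\right)=\frac{y_{i+1}\cdots y_{e-2}}{y_i^{e-1-i}}\quad(0\leqslant i\leqslant e-2),\qquad\lm\left(\frac{\Delta_{e-1}}{\Delta_e}\right)=\frac{1}{y_{e-2}},
\end{equation}
where an empty product equals $1$.

We can now solve \eqref{eq:C} by the recursion $c_{i+1}=(-1)^i\lambda\Delta_i/c_i^{d-1}$. Then \eqref{eq:line} becomes a family of lines depending rationally on the free parameters
$$y_0,\dots,y_{e-1},\ \lambda,\ c_0,\ c_{e+2},\dots,c_{n+1}.$$
Each of them has contact at least $e$ with $X$ at the point $p\in X\cap\Pi_e$ given by $t=0$.

\smallskip
\emph{Step 2: the lines fill $\PP^{n+1}$.}
Let $z_0,\dots,z_{n+1}$ be the coordinates \eqref{eq:line} at $t=1$, and set $\varphi_i:=z_i^{d-1}z_{i+1}=C_i\,m_i(1)$ for $0\leqslant i\leqslant e$. The ratios $\varphi_i/\varphi_e$ depend only on $y_0,\dots,y_{e-1}$, and \eqref{eq:lm} yields
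$$\lm\left(\frac{\varphi_i}{\varphi_e}\right)=
\begin{cases}
y_i^{d-e+i}\cdot(\text{a monomial in }y_{i+1},\dots,y_{e-1})&\text{if }i\leqslant e-3,\\
y_{e-2}^{d-2}\,y_{e-1}&\text{if }i=e-2,\\
y_{e-2}^{-1}\,y_{e-1}^{d-1}&\text{if }i=e-1.
\end{cases}$$
The matrix of exponents is block triangular, with determinant
$$\bigl((d-2)(d-1)+1\bigr)\prod_{i=0}^{e-3}(d-e+i)\neq 0.$$
So distinct monomials in the ratios $\varphi_i/\varphi_e$ have distinct leading monomials, and these $e$ ratios are algebraically independent. Each of $\varphi_e=\pm\lambda\Delta_e$, $z_0=c_0(1+y_0)$ and $z_j=c_j$ for $j\geqslant e+2$ involves one further parameter. Therefore $\CC(z_0,\dots,z_{n+1})$ has transcendence degree $n+2$, as required.

\smallskip
\emph{Step 3: the correspondence.}
Restrict the parameters to a general affine subspace $\mathbb{A}^n\subset\PP^n$. The lines $\ell_b$ still fill $\PP^{n+1}$. Near a general $b$, the points of $\ell_b\cap X$ are holomorphic functions of $b$. If all of them had rank at most $n-1$, then \eqref{eq:foci} would give $d\leqslant n$. So one of them has rank $n$, and it differs from $p$, which lies in $\Pi_e$. Let $W$ be the Zariski closure of its graph. The general fiber of $W\to\PP^n$ is contained in the support of $\ell_b\cdot X-ep$, so it has at most $d-e$ points.
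\end{proof}

A correspondence of this kind bounds all our invariants except $\irr(X)$.

\begin{lemma}\label{lemma:upper}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$. Let $W\subset\PP^n\times X$ be an $n$--dimensional subvariety dominating both factors, of degree $c$ over $\PP^n$. Then $\uniirr(X)\leqslant c$ and $\irr_k(X)\leqslant c$ for all $k<n$. If $c<2(d-n)$, then also $\conngon_s(X)\leqslant c$ for all $s\geqslant 2$.
\end{lemma}

\begin{proof}
The first inequality holds by definition. Over a general $x\in X$, the fiber of $W$ is finite, and $W$ is \'etale over both factors at its points. Fix one of them, say $(b,x)$. As $k<n$, there is a $k$--plane $\Lambda\subset\PP^n$ through $b$ which avoids the other points of this fiber. Let $Z$ be the component of $W\cap(\Lambda\times X)$ through $(b,x)$. It has dimension $k$ and degree at most $c$ over $\Lambda$. The proper map $Z\to X$ has a single reduced point over $x$, so it is birational onto its image. Hence $\irr_k(X)\leqslant c$.

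Now take a very general $s$--tuple of points of $X$ and lift them to $W$. Choose an irreducible rational curve $D\subset\PP^n$ through the projections of the lifts. Each lift lies on a curve in $W$ which dominates $D$ and is not contracted in $X$. By \eqref{eq:BDELU}, such a curve has degree at least $d-n$ over $D$. Since $c<2(d-n)$, all these curves coincide. Their image in $X$ contains the $s$ points and has gonality at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:chain}]
Let $F=H_n+x_{n+1}^d$. At a singular point, the equations $x_i\,\partial F/\partial x_i=0$ for $i=0,\dots,n+1$ show in turn that every monomial of $F$ vanishes. Thus $x_{n+1}=0$. The equations $\partial F/\partial x_i=0$ for $i=n+1,\dots,1$ then give $x_n=\dots=x_0=0$, which is absurd. So $X$ is smooth.

By Proposition \ref{proposition:lines} with $e=n$ and Lemma \ref{lemma:upper}, all the invariants in the statement are at most $d-n$. Each of them is at least $\covgon(X)$, and \eqref{eq:BDELU} concludes the proof.
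\end{proof}

\begin{remark}
The family \eqref{eq:line} and its point of contact are defined over $\QQ$. Giving rational values to the parameters, we see that the algebraic points of degree at most $d-n$ over $\QQ$ are Zariski dense on the hypersurface of Theorem \ref{theorem:chain}.
\end{remark}

\section{Hypersurfaces attaining the bounds}\label{section:sharp}

To compute $u(X)$ in our examples, we adapt the argument of Ein \cite{E} and Voisin \cite{V} to a linear system with base points.

\begin{lemma}\label{lemma:EV}
Let $F_0$ and $L\neq 0$ be forms on $\PP^m$ with $\deg F_0-\deg L=\delta\geqslant 2m$. Let $G$ be a form of degree $\delta$ whose coefficients are algebraically independent over the field generated by those of $F_0$ and $L$. If $Z\subset V(F_0+LG)$ is a subvariety of dimension $a>0$ not contained in $V(L)$, then $\covgon(Z)\geqslant a+2$.
\end{lemma}

\begin{proof}
Let $Y$ be a desingularization of $Z$, with hyperplane class $H$. By \cite[Theorem 1.10]{BDELU}, a variety whose canonical bundle is birationally $a$--very ample has covering gonality at least $a+2$. So it is enough to prove that $K_Y-aH$ is effective.

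Suppose it is not. Let $S$ be the space of forms of degree $\delta$, and set $N:=\dim S$. Spreading out $Y$ and cutting down the base, we get an \'etale map $S'\to S$, a smooth projective family $\mathcal Y\to S'$ and a morphism $f\colon\mathcal Y\to\PP^m$, whose general fiber is again a counterexample. We call this fiber $Y$.

Let $v\leqslant m$ be the dimension of the closure $V$ of $f(\mathcal Y)$. Compose $f$ with a finite linear projection of $V$, to obtain a dominant morphism $\pi\colon\mathcal Y\to\PP^v$. The sheaf
$$\mathcal K:=\ker\left(T_{\mathcal Y}|_Y\longrightarrow\pi^*T_{\PP^v}|_Y\right)$$
has rank $N+a-v$. The displayed map is generically surjective, so
\begin{equation}\label{eq:eff1}
K_Y+c_1(\mathcal K)+(v+1)H\quad\text{is effective}.
\end{equation}

At a general point, $\mathcal K$ equals the kernel of $df$, and it meets $T_Y$ trivially. Hence the projection to the base embeds $\mathcal K$ in $S\otimes\OO_Y$. Differentiating $F_0+LG=0$ along a vector killed by $df$ gives $L\dot G=0$ at the point. So $\mathcal K$ lies in
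$$\mathcal M:=\ker\left(S\otimes\OO_Y\longrightarrow\OO_Y(\delta H)\right),$$
a bundle of rank $N-1$ with $c_1(\mathcal M)=-\delta H$. The twist $\mathcal M(H)$ is generated by the sections $x_iQ\otimes x_j-x_jQ\otimes x_i$, with $\deg Q=\delta-1$. The quotient $\mathcal M/\mathcal K$ has rank $v-a-1$, and it follows that
\begin{equation}\label{eq:eff2}
-\delta H-c_1(\mathcal K)+(v-a-1)H\quad\text{is effective}.
\end{equation}
Adding \eqref{eq:eff1} and \eqref{eq:eff2}, we find that $K_Y-(\delta-2v+a)H$ is effective. As $\delta\geqslant 2v$, this is a contradiction.
\end{proof}

The next observation will separate $\irr(X)$ from $\uniirr(X)$.

\begin{lemma}\label{lemma:polar}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geqslant 3$. There is no rational map $p\colon\PP^{n+1}\dashrightarrow X$ such that a general point $q$ lies on the tangent hyperplane $T_{p(q)}X$.
\end{lemma}

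\begin{proof}
Let $H$ and $\xi$ be the hyperplane classes of the factors of $X\times\PP^{n+1}$. The divisor $I:=\{(p,q)\mid q\in T_pX\}$ has class $(d-1)H+\xi$. It is a projective subbundle over $X$, so the restriction $H^*(X\times\PP^{n+1},\mathbb Z)\to H^*(I,\mathbb Z)$ is surjective. The graph of a map as in the statement lies in $I$. Hence its class is $((d-1)H+\xi)\cdot\eta$ for some integral class $\eta$. Multiplying by $\xi^{n+1}$ gives $1=(d-1)\,H\cdot\eta\cdot\xi^{n+1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
Set $e:=u+1$, and let $X=V(F)$ with
$$F:=H_e+\sum_{j=e+1}^{n+1}x_j^n\,G_j(x_0,\dots,x_j).$$
Here the $G_j$ are forms of degree $d-n$, and all their coefficients are algebraically independent over $\QQ$.

\smallskip
\emph{Step 1: $X$ is smooth and $u(X)\leqslant u$.}
By Bertini's theorem, $X$ is smooth outside $\Pi_e$. Along $\Pi_e$ we have $dF=dH_e$, because $n\geqslant 2$. The equations $\partial H_e/\partial x_i=0$ for $i=e+1,\dots,1$ force $x_e=\dots=x_0=0$, so they have no solution on $\Pi_e$. Thus $X$ is smooth.

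Let $Z\subset X$ be a subvariety of positive dimension not contained in $\Pi_e$. Let $j\geqslant e+1$ be the largest index such that $x_j$ does not vanish identically on $Z$. Then $Z$ lies in the space $\PP^j$ with coordinates $x_0,\dots,x_j$. There $F$ restricts to $F_0+x_j^nG_j$, where $F_0$ does not involve the coefficients of $G_j$. Since $d-n\geqslant 2n+2\geqslant 2j$, Lemma \ref{lemma:EV} gives $\covgon(Z)\geqslant\dim Z+2$. By Remark \ref{remark:verygeneral}, all subvarieties of small gonality lie in $X\cap\Pi_e$, which has dimension $u$.

\smallskip
\emph{Step 2: the term $u$.}
There is a correspondence as in Lemma \ref{lemma:upper} of degree $c\leqslant d-1-u$. For $u\geqslant 1$ it is given by Proposition \ref{proposition:lines}, and for $u=0$ it is the graph of the projection from a point of $X$. We have $c<2(d-n)$. Therefore $\uniirr(X)$, all the $\conngon_s(X)$, and $\irr_k(X)$ for $k<n$ are at most $d-1-u$.

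Comparing with Theorem \ref{theorem:bound}, we obtain $u(X)=u$ and the stated values of $\uniirr(X)$ and $\conngon_s(X)$. We also obtain the stated value of $\irr_k(X)$ when $1\leqslant n-k\leqslant u$.

\smallskip
\emph{Step 3: the term $n-k$.}
Assume $n-k>u$ and set $m:=n+1-k$, so that $e+1\leqslant m\leqslant n$. Let $F':=F(x_0,\dots,x_m,0,\dots,0)$. By construction,
\begin{equation}\label{eq:cone}
F\equiv F'\pmod{(x_{m+1},\dots,x_{n+1})^n}.
\end{equation}
Let $x\in X$ be a general point and let $q\in\PP^m$ be its projection to the first $m+1$ coordinates. We have $F'(q)\neq 0$, since $F'$ is not a multiple of $F$. The condition $F'(p+tq)\equiv 0\pmod{t^m}$ consists of $m$ homogeneous equations of positive degree in $p$. So it has a solution $p\in\PP^m$, and $p\neq q$.

Let $\Lambda\cong\PP^{k+1}$ be the span of $p$, $q$ and the last $k$ coordinate points. Then $x\in\Lambda\not\subset X$, and by \eqref{eq:cone} the hypersurface $X\cap\Lambda$ has multiplicity at least $m$ at $p$. A component of $X\cap\Lambda$ through $x$ is not a cone with vertex $p$, because no line of $X$ passes through $x$. The projection from $p$ thus maps it onto $\PP^k$ with degree at most $d-m$. Hence $\irr_k(X)\leqslant d-1-(n-k)$, and Theorem \ref{theorem:bound} gives equality.

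\smallskip
\emph{Step 4: $\irr(X)=d-1$.}
Suppose that there is a dominant map $X\dashrightarrow\PP^n$ of degree $d-h$, with $h\geqslant 2$. We apply Proposition \ref{proposition:residual} to its graph $W$, with $k=n$. Case (i) cannot occur, so by Step 1 all residual points lie in $\Pi_e$. A general line $\ell_b$ is not contained in $\Pi_e$. So there is a single residual point $p(b)$, which depends rationally on $b$, and $\ell_b$ is tangent to $X$ there.

Let $B$ be a smooth projective model of $\PP^n$ on which $b\mapsto\ell_b$ is a morphism. Let $\mathcal U\to B$ be the associated $\PP^1$--bundle, with its generically finite map $\rho\colon\mathcal U\to\PP^{n+1}$. We have
$$\rho^*X=W'+hE+D,$$
where $W'$ is birational to $W$, the divisor $E$ is described by $p(b)$, and $D$ is a pull--back from $B$. Now $\rho_*E=0$, since $\rho(E)\subset X\cap\Pi_e$. Also $\rho_*D=0$, since $X$ is not covered by lines. Therefore $(\deg\rho)X=\rho_*W'=X$, and $\rho$ is birational.

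A general $q\in\PP^{n+1}$ thus lies on $\ell_b$ for a unique $b$, and $q\mapsto p(b)$ contradicts Lemma \ref{lemma:polar}. So $\irr(X)\geqslant d-1$, and the projection from a point of $X$ gives equality.
\end{proof}

We turn to very general hypersurfaces. The upper bound below is the construction of \cite[Theorem 1.3]{BCFS2}, carried out for $s$ points.

\begin{proof}[Proof of Theorem \ref{theorem:conngon}]
Set $h:=\lfloor n/s\rfloor+1\leqslant n$. Theorem \ref{theorem:bound} and Remark \ref{remark:verygeneral} give $\conngon_s(X)\geqslant d-h$. If $h=1$, equality follows from Lemma \ref{lemma:upper}, applied to the projection from a point of $X$. So we assume $h\geqslant 2$.

Let $V^h_p$ be the cone of lines having contact at least $h$ with $X$ at $p$. By \cite[Theorem 1.1]{BCFS2}, it has dimension $n+2-h$ for every $p\in X$. As $X$ contains no lines, $\dim(V^h_p\cap X)=n+1-h$. The locus
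$$J:=\left\{(p,q_1,\dots,q_s)\in X^{s+1}\ \middle|\ q_1,\dots,q_s\in V^h_p\right\}$$
is cut out by $s(h-1)$ equations, and its fibers over the first factor have dimension $s(n+1-h)$. Hence every component of $J$ has dimension $n+s(n+1-h)$ and dominates the first factor. By the same count, $q_i\neq p$ at its general point. Moreover $J\to X^s$ is surjective, because the $s(h-1)\leqslant n$ equations have positive degree in $p$. Thus $s$ very general points lie on $V^h_p\smallsetminus\{p\}$ for some general $p\in X$.

For general $p$, the base of the cone $V^h_p$ is a smooth complete intersection of type $(2,\dots,h-1)$ in $\PP^{n-1}$, by \cite[Lemma 2.2]{BCFS1}. The assumption $2s^2-s\geqslant n$ gives $h(h-1)\leqslant\frac ns\left(\frac ns+1\right)\leqslant 2n$, so this base is Fano. It is then rationally connected \cite{KMM}, and the projections of $q_1,\dots,q_s$ lie on an irreducible rational curve $D$ in it \cite[Theorem IV.3.9]{K}.

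The cone over $D$ meets $X$ in a curve through all the $q_i$, of total degree at most $d-h$ over $D$. By \eqref{eq:BDELU}, a component containing some $q_i$ has degree at least $d-n>d/2$ over $D$. So a single component contains all the points, and its gonality is at most $d-h$.
\end{proof}

\begin{example}
Let $n=4$ and $d\geqslant 14$. The four hypersurfaces of Theorem \ref{theorem:sharp} have the following invariants.
$$
\begin{array}{c|ccccc}
u&\irr_1&\irr_2&\irr_3&\uniirr&\irr\\\hline
0&d-4&d-3&d-2&d-1&d-1\\
1&d-4&d-3&d-2&d-2&d-1\\
2&d-4&d-3&d-3&d-3&d-1\\
3&d-4&d-4&d-4&d-4&d-1
\end{array}
$$
By contrast, a very general fourfold of the same degree has $\irr_1=\irr_2=d-3$, $\irr_3=d-2$ and $\uniirr=\irr=d-1$ (cf.\ \cite{BCFS1,BCFS2,Y}).
\end{example}

\end{document}
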